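\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\bmu}{\bar\mu}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Sharp Limit Theorems for Diffusions from Infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a diffusion $dX_t=dB_t-q(X_t)\,dt$ started from an entrance boundary at infinity, with no further assumption on the growth of $q$. We give explicit necessary and sufficient conditions for the weak law of large numbers, the strong law and the central limit theorem, both for the hitting times of large levels and for the position at small times. The strong law is decided by an integral test, which can fail even for a nondecreasing drift with $q'/q^2\to0$. We also prove that the Gaussian law is the only possible nondegenerate limit of the hitting times, whatever the normalization, and we find the exact first order of the Kolmogorov distance to it.
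\end{abstract}

\section{Introduction and main results}

This paper determines when a diffusion started at infinity descends at a deterministic speed, and when its fluctuations are Gaussian. Sufficient conditions were found by Bansaye, Collet, Mart\'inez, M\'el\'eard and San Mart\'in \cite{BCMMS}, following the work \cite{BMR} on birth and death processes; see also \cite{SF} for pure death processes. We replace the conditions of \cite{BCMMS} by necessary and sufficient ones.

Let $q\in\mathcal C^1([0,\infty))$ and let $X^x$ be the solution, absorbed at $0$, of
$$dX^x_t=dB_t-q(X^x_t)\,dt,\qquad X_0^x=x.$$
Its law is $\PP_x$. We put
$$\gamma(x)=2\int_0^xq,\qquad \mu(dx)=2e^{-\gamma(x)}dx,\qquad \bmu(x)=\mu((x,\infty)),\qquad h=e^{\gamma}\bmu .$$
Our only standing hypothesis is that $\infty$ is an entrance boundary:
$$\HH_1:\qquad \int_0^\infty h(x)\,dx<\infty .$$
As $x\to\infty$, the processes $X^x$ then increase to a continuous strong Markov process $X$, with $X_0=\infty$ and $X_t<\infty$ for $t>0$ (see \cite{BCMMS,IM}). The symbols $\PP$ and $\EE$ refer to this process. Its hitting time $\T_z$ of the level $z$ has mean
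$$\m(z)=\EE(\T_z)=\int_z^\infty h(x)\,dx .$$
We write $\sigma^2(z)$ for the variance of $\T_z$, and $\mathsf Z$ for a standard Gaussian variable, with distribution function $\Phi$.

The limit theorems of \cite{BCMMS} use the additional hypothesis
$$\HH_2:\qquad q(x)\to\infty\quad\text{and}\quad q'(x)/q^2(x)\to0\quad\text{as }x\to\infty.$$
Let $M(z)=\int_z^\infty q^{-1}$. Under $\HH_1$ and $\HH_2$, it is proved there that $\T_z/\m(z)\to1$ in probability, and almost surely if
\begin{equation}\label{old}
\int^\infty\frac{dz}{q^3(z)M^2(z)}<\infty .
\end{equation}
It is also proved that $\T_z$ is asymptotically Gaussian, and that so is $X_t$ if moreover
\begin{equation}\label{oldX}
\frac{M(z)}{q^2(z)\int_z^\infty q^{-3}}\to\Sigma\in(0,\infty)\qquad\text{and}\qquad\frac{q'(z)}{q(z)}\sqrt{M(z)}\to0 .
\end{equation}
These are Theorems 1.2, 1.4 and 1.5 of \cite{BCMMS}; we use the numbering of the arXiv version.

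All our criteria are expressed through the function
$$g(z)=\frac1{\bmu(z)}\int_z^\infty h(x)\bmu(x)\,dx=\frac1{\bmu(z)}\int_z^\infty\EE_x(\T_z)\,\mu(dx),$$
which is the mean time to reach $z$ from the normalized speed measure on $(z,\infty)$. It also gives the variance, $\sigma^2(z)=2\int_z^\infty gh$. We consider three conditions:
\begin{align*}
&(\mathbf W)\qquad \lim_{z\to\infty}g(z)/\m(z)=0;\\
&(\mathbf S)\qquad \int^\infty\exp\Big(-\eps\,\frac{\m(z)}{g(z)}\Big)\frac{h(z)}{\m(z)}\,dz<\infty\quad\text{for every }\eps>0;\\
&(\mathbf C)\qquad \lim_{z\to\infty}g(z)/\sigma(z)=0.
\end{align*}
The first theorem settles the laws of large numbers.

\begin{theorem}\label{LLN}
Assume $\HH_1$.

\noindent(i) The following are equivalent:
\begin{itemize}
\item[(a)] $(\mathbf W)$ holds;
\item[(b)] $\T_z/\m(z)\to1$ in probability as $z\to\infty$;
\item[(c)] $\m(X_t)/t\to1$ in probability as $t\downarrow0$;
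\item[(d)] for some deterministic $c(z)>0$, $\T_z/c(z)$ converges in law to a finite random variable that is not a.s.\ zero.
\end{itemize}
(ii) The following are equivalent:
\begin{itemize}
\item[(a)] $(\mathbf S)$ holds;
\item[(b)] $\T_z/\m(z)\to1$ almost surely as $z\to\infty$;
\item[(c)] $\m(X_t)/t\to1$ almost surely as $t\downarrow0$.
\end{itemize}
\end{theorem}

The second theorem describes the fluctuations of the hitting times.

\begin{theorem}\label{CLT}
Assume $\HH_1$. The following are equivalent:
\begin{itemize}
\item[(a)] $(\mathbf C)$ holds;
\item[(b)] $(\T_z-\m(z))/\sigma(z)$ converges in law to $\mathsf Z$ as $z\to\infty$;
\item[(c)] for some deterministic $b(z)$ and $c(z)>0$, $(\T_z-b(z))/c(z)$ converges in law to a nondegenerate limit.
\end{itemize}
When they hold,
\begin{equation}\label{BE}
d(z):=\sup_{s\in\RR}\Big|\PP\Big(\frac{\T_z-\m(z)}{\sigma(z)}\le s\Big)-\Phi(s)\Big|\sim\frac{\EE\big((\T_z-\m(z))^3\big)}{6\sqrt{2\pi}\,\sigma^3(z)} .
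\end{equation}
\end{theorem}

\begin{remark}
By items (i)(d) of Theorem \ref{LLN} and (c) of Theorem \ref{CLT}, these diffusions have no counterpart of the fast regime of \cite{BMR}, in which $\T_n/\EE(\T_n)$ has a random limit. The reason is that the diffusion coefficient is $1$ and the boundary is at infinite distance. By contrast, for a Bessel process of dimension at least $2$ started at its entrance boundary $0$, the normalized hitting times have a fixed non-Gaussian law.
\end{remark}

We turn to the position, which we treat in an arbitrary coordinate $f$. Put $\sigma_t=\sigma(\m^{-1}(t))$. We shall see that $\sigma_t=o(t)$ under $(\mathbf C)$.

\begin{theorem}\label{POS}
Assume $\HH_1$. Let $f:[0,\infty)\to\RR$ be continuous and strictly monotone, and let $F=f\circ\m^{-1}$. There exist deterministic $b(t)$ and $c(t)>0$ such that
\begin{equation}\label{gaussf}
\frac{f(X_t)-b(t)}{c(t)}\longrightarrow\mathsf Z\quad\text{in law as }t\downarrow0
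\end{equation}
if and only if $(\mathbf C)$ holds and
\begin{equation}\label{affine}
\lim_{t\downarrow0}\frac{F(t+s\sigma_t)-F(t)}{F(t+\sigma_t)-F(t)}=s\qquad\text{for every }s\in\RR .
\end{equation}
One can then take $b(t)=F(t)$ and $c(t)=|F(t+\sigma_t)-F(t)|$. In particular, $(\m(X_t)-t)/\sigma_t\to\mathsf Z$ in law if and only if $(\mathbf C)$ holds.
\end{theorem}

Under $\HH_2$ the criteria can be read directly on the drift.

\begin{corollary}\label{COR}
Assume $\HH_1$ and $\HH_2$.
\begin{itemize}
\item[(i)] The strong laws of Theorem \ref{LLN}(ii) hold if and only if
\begin{equation}\label{new}
\int^\infty e^{-\eps q^2(z)M(z)}\frac{dz}{q(z)M(z)}<\infty\qquad\text{for every }\eps>0 .
\end{equation}
\item[(ii)] $(\m(X_t)-t)/\sigma_t\to\mathsf Z$ in law, and
$$d(z)\sim\frac1{2\sqrt{2\pi}}\Big(\int_z^\infty q^{-5}\Big)\Big(\int_z^\infty q^{-3}\Big)^{-3/2}.$$
\item[(iii)] If $q'(z)^2\int_z^\infty q^{-3}\to0$, then $\dfrac{X_t-\m^{-1}(t)}{q(\m^{-1}(t))\,\sigma_t}\to\mathsf Z$ in law.
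\end{itemize}
\end{corollary}

\begin{remark}
Condition \eqref{old} is \eqref{new} with the exponential replaced by $(q^2M)^{-1}$. The two conditions \eqref{oldX} imply the hypothesis of (iii), and the normalization is then equivalent to $\sqrt{t/\Sigma}$. This is the constant obtained in the proof of \cite[Theorem 1.5]{BCMMS}, although the statement in the arXiv version reads $\sqrt{\Sigma t}$.
\end{remark}

None of the criteria is automatic, even for monotone drifts.

\begin{proposition}\label{EX}
For every sequence with $\frac1{n+1}\le\delta_n\le1$ there is a nondecreasing drift $q$, satisfying $\HH_1$, with the following properties.
\begin{itemize}
\item[(i)] If $\delta_n\equiv1$, the weak law fails.
\item[(ii)] If $\delta_n\to0$, then $\HH_2$ holds and \eqref{old} fails. The strong law holds if and only if $\sum_ne^{-\eps/\delta_n}<\infty$ for every $\eps>0$.
\item[(iii)] If $\delta_n\to0$, no affine normalization of $X_t$ converges in law to $\mathsf Z$.
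\end{itemize}
\end{proposition}

Thus $\delta_n=1/(n+1)$ gives a strong law not covered by \eqref{old}, while $\delta_n=1/\log(n+2)$ shows that $\HH_1$ and $\HH_2$ do not imply the strong law. A birth and death process obeying the weak law but not the strong law appears in \cite{BMR}.

Our starting point is Kent's representation of $\T_z$ as a sum of independent exponential variables \cite{Kent}. We combine it with a Hardy-type bound on the first eigenvalue, in the spirit of \cite{Muck}. The equivalence of (a) and (b) in Theorem \ref{LLN}(i) is then essentially the cut-off criterion of Diaconis and Saloff-Coste \cite{DSC} and of Fill and Lyzinski \cite{FL}, and the sufficiency of $(\mathbf C)$ is a Lyapunov condition, as in \cite{SF}. The form of $(\mathbf S)$ recalls Prokhorov's criterion for sums of independent variables \cite{Pro}. The main new points are the exact test for the strong law, the exclusion of other limit laws, and the necessity part of Theorem \ref{POS}.

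\section{The law of $\T_z$}

We assume $\HH_1$ from now on and use $y=\m(z)\in(0,\m(0)]$ as the space variable. With $z=\m^{-1}(y)$, we write
$$Y_t=\m(X_t),\quad \tau_y=\T_z,\quad N(y)=\bmu(z),\quad g_y=g(z),\quad\sigma_y=\sigma(z),\quad G_y=\sup_{u\le y}g_u .$$
Thus $Y_0=0$, $\tau_y$ is the hitting time of $y$ by $Y$, and $\EE(\tau_y)=y$. By the strong Markov property, $y\mapsto\tau_y$ has independent increments. The function $N$ is $\mathcal C^1$ and increasing, with $N(0+)=0$. The speed measure of $Y$ is $dN$ and its scale function has derivative $1/N$. We also put
$$I(y)=\int_0^yN(u)\,du,\qquad Kw(y)=\frac1{N(y)}\int_0^yN(u)w(u)\,du,$$
so that $g=I/N=K1$. It follows that
\begin{equation}\label{lip}
0<g_y\le y,\qquad \partial_yg_y=1-g_yN'(y)/N(y)\le1 .
\end{equation}

We use the following theorem of Kent \cite{Kent}; see also \cite{CM} and \cite[Section 6]{FL}. Let $L_z$ be the generator in $L^2((z,\infty),\mu)$ of the process killed at $z$. Since $\infty$ is an entrance boundary, $-L_z$ has a discrete spectrum $0<\lambda_1(z)<\lambda_2(z)<\cdots$, and
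\begin{equation}\label{kent}
\tau_y\overset{\text{law}}{=}\sum_{k\ge1}a_kE_k,\qquad a_k=a_k(y)=1/\lambda_k(z),
\end{equation}
where the $E_k$ are independent exponential variables of mean $1$. Hence $y=\sum a_k$ and $\sigma_y^2=\sum a_k^2$, and the third central moment of $\tau_y$ is $\kappa_y=2\sum a_k^3$.

\begin{lemma}\label{cum}
We have $\sigma_y^2=2\int_0^yg_u\,du$ and $\kappa_y=12\int_0^yKg(u)\,du$.
\end{lemma}

\begin{proof}
For small $|\theta|$ let $\psi(y)=1/\EE(e^{\theta\tau_y})$. By \eqref{kent}, $\psi(0+)=1$ and $\psi=1+O(\theta)$ uniformly in $y$. The strong Markov property gives $\EE_x(e^{\theta\T_z})=\psi(\m(x))/\psi(\m(z))$ for $x\ge z$. Kac's formula (see the proof of \cite[Theorem 2.1]{BCMMS}) reads
$$\EE_x(e^{\theta\T_z})=1+\theta\int_z^xe^{\gamma(v)}\int_v^\infty\EE_\xi(e^{\theta\T_z})\,\mu(d\xi)\,dv .$$
In the new variable it gives $N(y)\psi'(y)=-\theta\int_0^y\psi\,dN$. So $w=-\psi'/\psi$ satisfies $w=\theta+O(\theta^2)$ and $(Nw)'=\theta N'+Nw^2$. Integrating from $0$, we get $w=\theta+K(w^2)$. Since $K1$ is bounded, two iterations yield
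$$w=\theta+\theta^2g+2\theta^3Kg+O(\theta^4)$$
uniformly in $y$. The lemma follows from $\log\EE(e^{\theta\tau_y})=\int_0^yw$.
\end{proof}

\begin{lemma}\label{hardy}
\begin{itemize}
\item[(i)] $G_y\le a_1(y)\le4G_y$. In particular $G_y\le\sigma_y$.
\item[(ii)] $N(y-d)\le e^{1-d/G_y}N(y)$ for $0\le d<y$.
\item[(iii)] $\liminf_{y\downarrow0}g_y/y=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $(-L_z)^{-1}1(x)=\EE_x(\T_z)$, we have
$$g(z)=\frac{\langle1,(-L_z)^{-1}1\rangle}{\langle1,1\rangle}\le\frac1{\lambda_1(z)}.$$
As $\lambda_1$ is nondecreasing in $z$, this gives $G_y\le a_1(y)$.

In the new variable the Dirichlet form of $L_z$ is $D=\int_0^yf'^2N\,du$, and the $\mathcal C^1$ functions $f$ with compact support in $(0,y)$ form a core. For such $f$ let $A=\int f^2N\,du$. Integration by parts and the bound $I\le G_yN$ give
$$A=-2\int ff'I\,du\le2G_y\sqrt{AD},\qquad \int f^2\,dN=-2\int ff'N\,du\le2\sqrt{AD}.$$
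Hence $\int f^2dN\le4G_yD$, that is, $a_1(y)\le4G_y$.

(ii) Write $G=G_y$. We may assume $d\ge G$. Since $N$ increases and $(\log I)'=1/g\ge1/G$ on $(0,y]$,
$$G\,N(y-d)\le I(y-d+G)\le e^{1-d/G}I(y)\le e^{1-d/G}G\,N(y).$$

(iii) Suppose that $g_y\ge cy$ near $0$, with $c>0$. Then $(\log I)'\le1/(cy)$, so $N(y)\ge I(y)/y\ge c'y^{1/c-1}$ near $0$, for some $c'>0$. The definitions give $N'/N=2/h^2(\m^{-1}(y))$, so that $-(\m^{-1})'=(N'/2N)^{1/2}$. By the Cauchy--Schwarz inequality, for large $n$,
$$\m^{-1}(2^{-n-1})-\m^{-1}(2^{-n})\le\Big(2^{-n-2}\log\frac{N(2^{-n})}{N(2^{-n-1})}\Big)^{1/2}\le C\sqrt{n2^{-n}} .$$
The right side is summable, which contradicts $\m^{-1}(0+)=\infty$.
\end{proof}

\begin{lemma}\label{tails}
The function $S_y(t)=\PP(\tau_y>t)$ is log-concave and $S_y(y)\ge1/e$. For $0<\eps\le1$,
\begin{align}
\PP(\tau_y>(1+\eps)y)&\ge\exp(-2-\eps y/G_y),\label{low}\\
\PP(|\tau_y-y|\ge\eps y)&\le2\exp\big(-\eps^2y/(16G_y)\big).\label{up}
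\end{align}
\end{lemma}

\begin{proof}
Finite sums of independent exponential variables have log-concave densities, hence log-concave tails, and the latter property passes to the limit. As $S_y(\tau_y)$ is uniform on $(0,1)$, Jensen's inequality gives $\log S_y(y)\ge\EE(\log S_y(\tau_y))=-1$. The same argument applies to $R=\sum_{k\ge2}a_kE_k$. Therefore
$$\PP(\tau_y>(1+\eps)y)\ge\PP(R>y-a_1)\,\PP(a_1E_1>a_1+\eps y)\ge e^{-2-\eps y/a_1},$$
and \eqref{low} follows from $a_1\ge G_y$.

For $|v|\le1/2$ we have $-\log(1-v)-v\le v^2$. Hence $\log\EE(e^{\theta(\tau_y-y)})\le\theta^2a_1y$ when $|\theta|\le1/(2a_1)$. Chernoff's bound with $\theta=\pm\eps/(2a_1)$, together with $a_1\le4G_y$, gives \eqref{up}.
\end{proof}

\section{The law of $X_t$}

For $0<y<\m(0)$ and $t>0$ let $H_t(y)=\PP(Y_t<y)$. By monotonicity of the flow, $\PP_\xi(X_t>x)$ increases to $\PP(X_t>x)$ as $\xi\to\infty$. The Markov property then shows that $H_t(y)$ is nonincreasing in $t$. It is continuous in $t$, because the paths are continuous and $X_t$ has no atom in $(0,\infty)$. Its limits at $t=0$ and $t=\infty$ are $1$ and $0$.

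\begin{lemma}\label{pos}
For $0<u<y<\m(0)$ and $t>0$,
\begin{equation}\label{sand}
S_u(t)\le H_t(u)\le S_y(t)+\frac{N(u)}{N(y)}
\end{equation}
and
\begin{equation}\label{mlr}
\frac{N(u)}{N(y)}\le\frac{H_t(u)}{H_t(y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\m^{-1}(y)$ and $x'=\m^{-1}(u)>x$. The killed semigroup is symmetric with respect to $\mu$. So for all $s>0$,
$$\bmu(x)\,\PP_x(X_s>x')\le\int_x^\infty\PP_\xi(X_s>x')\,\mu(d\xi)=\int_{x'}^\infty\PP_\xi(X_s>x)\,\mu(d\xi)\le\bmu(x').$$
The strong Markov property at $\tau_y$ gives the upper bound in \eqref{sand}. The lower bound is obvious.

For $R>0$, the function $\xi\mapsto\PP_\xi(X_t>R)$ is nondecreasing. Its $\mu$-average over $(x',\infty)$ is therefore at least its $\mu$-average over $(x,\infty)$. By symmetry, this means
$$\frac1{\bmu(x')}\int_R^\infty\PP_\xi(X_t>x')\,\mu(d\xi)\ge\frac1{\bmu(x)}\int_R^\infty\PP_\xi(X_t>x)\,\mu(d\xi).$$
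Dividing by $\bmu(R)$ and letting $R\to\infty$ proves \eqref{mlr}.
\end{proof}

\section{Proof of Theorem \ref{LLN}}

\begin{proof}[Proof of (i)]
Condition $(\mathbf W)$ is equivalent to $G_y/y\to0$, since $G_y/y\le\sup_{u\le y}g_u/u$. So (a) and (b) are equivalent by Lemma \ref{tails}.

If they hold, then $\PP(Y_t\ge(1+\eps)t)\le\PP(\tau_{(1+\eps)t}\le t)\to0$. Moreover, by \eqref{sand} and Lemma \ref{hardy}(ii),
$$H_t((1-2\eps)t)\le S_{(1-\eps)t}(t)+e^{1-\eps t/G_t}\to0 .$$
This proves (c). Conversely, (c) implies $S_y(2y)\le H_{2y}(y)\to0$, and then \eqref{low} gives (a).

Clearly (b) implies (d). Assume (d). As $S_y(y)\ge1/e$, tightness forces $\m(z)/c(z)$ to be bounded. By \eqref{kent}, $\EE(\tau_y^4)\le24y^4$, so the first two moments of $\T_z/c(z)$ converge, the first one to a positive limit. Hence $\sigma_y^2/y^2$ has a limit $r$, and
$$\int_0^y(u-g_u)\,du=(1-r+o(1))\,y^2/2 .$$
The integrand is nondecreasing by \eqref{lip}. The monotone density theorem \cite[Section 1.7]{BGT} gives $g_y/y\to r$, and $r=0$ by Lemma \ref{hardy}(iii).
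\end{proof}

For the strong law we first discretize $(\mathbf S)$. Let $y_n=2^{-n}$, for $n$ large enough that $y_n<\m(0)$.

\begin{lemma}\label{disc}
Condition $(\mathbf S)$ holds if and only if
\begin{equation}\label{series}
\sum_n\exp(-\eps y_n/G_{y_n})<\infty\qquad\text{for every }\eps>0 .
\end{equation}
In that case \eqref{series} also holds for every geometric sequence decreasing to $0$.
\end{lemma}

\begin{proof}
In the new variable, $(\mathbf S)$ says that $\int_{0+}e^{-\eps y/g_y}\,dy/y<\infty$ for every $\eps>0$. On $[y_{n+1},y_n]$ we have $y/g_y\ge y/G_y\ge y_n/(2G_{y_n})$. So \eqref{series} implies both $(\mathbf S)$ and the last assertion.

Assume $(\mathbf S)$. Let $\Gamma_n$ be the maximum of $g$ on $[y_{n+1},y_n]$, attained at $v$, and let $x_n=y_n/\Gamma_n\ge1$. By \eqref{lip}, $g\ge\Gamma_n/2$ on the interval $[v-\Gamma_n/2,v]$, which lies in $[y_{n+2},y_n]$. Hence
$$\int_{y_{n+2}}^{y_n}e^{-\eps y/g_y}\frac{dy}y\ge\frac{e^{-2\eps x_n}}{2x_n}\ge\frac\eps2\,e^{-3\eps x_n},$$
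and $\sum_ne^{-\eps x_n}<\infty$ for every $\eps>0$. Since $\Gamma_k\to0$, we have $G_{y_n}=\Gamma_k$ for some $k\ge n$, and then $y_n/G_{y_n}=2^{k-n}x_k$. Therefore
$$\sum_ne^{-\eps y_n/G_{y_n}}\le\sum_k\sum_{j\ge0}e^{-\eps2^jx_k}\le\sum_ke^{-\eps x_k}\sum_{j\ge0}e^{-\eps(2^j-1)}<\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of (ii)]
(a)$\Rightarrow$(c). Fix $\eps\in(0,1)$, and let $u_k=(1+\eps)^{-k}$ and $d_k=u_k-u_{k+1}$. Let $A_k$ be the event that, after time $\tau_{u_k}$, the process $Y$ hits $u_{k+1}$ before $u_{k-1}$. Using the scale function and Lemma \ref{hardy}(ii),
$$\PP(A_k)=\frac{\int_{u_k}^{u_{k-1}}du/N(u)}{\int_{u_{k+1}}^{u_{k-1}}du/N(u)}\le4\,\frac{N(u_k-d_k/2)}{N(u_k)}\le4\exp\Big(1-\frac{\eps u_k}{4G_{u_k}}\Big).$$
We apply Lemma \ref{disc}, \eqref{up} and the Borel--Cantelli lemma. Almost surely, for all large $k$, the event $A_k$ does not occur and $|\tau_{u_k}-u_k|\le\eps u_k$. For such $k$ and $\tau_{u_k}\le t\le\tau_{u_{k-1}}$ we get
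$$u_{k+1}\le Y_t\le u_{k-1},\qquad(1-\eps)u_k\le t\le(1+\eps)u_{k-1}.$$
Since $\eps$ is arbitrary, $Y_t/t\to1$ almost surely.

(c)$\Rightarrow$(b). This follows from $Y_{\tau_y}=y$ and $\tau_y\downarrow0$.

(b)$\Rightarrow$(a). Fix $\eps\in(0,1)$. The variables $\Delta_n=\tau_{y_n}-\tau_{y_{n+1}}$ are independent, and $\Delta_n/y_n\to1/2$ almost surely. By the second Borel--Cantelli lemma, the numbers
$$r_n=\PP\big(\Delta_n>(1/2+\eps/4)y_n\big)$$
are summable. Let $p_n=S_{y_n}((1+\eps)y_n)$, which tends to $0$. Since $\tau_{y_n}=\Delta_n+\tau_{y_{n+1}}$,
$$p_n\le r_n+S_{y_{n+1}}\big((1+3\eps/2)y_{n+1}\big).$$
Log-concavity of $S_y$ and the bound $S_y(y)\ge1/e$ give
$$S_y((1+3\eps/2)y)\le e^{1/2}S_y((1+\eps)y)^{3/2}.$$
Thus $p_n\le r_n+p_{n+1}/2$ for large $n$, and summing this inequality shows that $\sum p_n<\infty$. By \eqref{low}, this implies \eqref{series}.
\end{proof}

\section{Proof of Theorem \ref{CLT}}

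Put $W_y=(\tau_y-y)/\sigma_y$, $\alpha_k=a_k/\sigma_y$ and $\rho_y=\sum\alpha_k^3=\kappa_y/(2\sigma_y^3)$. Since $\sum\alpha_k^2=1$,
$$\alpha_1^3\le\rho_y\le\alpha_1,\qquad\EE(W_y^4)=3+6\sum\alpha_k^4\le9 .$$
As $\sigma_y$ increases with $y$, condition $(\mathbf C)$ is equivalent to $G_y/\sigma_y\to0$. By Lemma \ref{hardy}(i), it is therefore equivalent to $\alpha_1\to0$, and to $\rho_y\to0$.

\medskip\noindent\emph{Proof of (a)$\Rightarrow$(b) and of \eqref{BE}.}
We may assume $\alpha_1\le1/4$. The characteristic function of $W_y$ is $\varphi(\theta)=e^{-\theta^2/2+D(\theta)}$, where
$$D(\theta)=\sum_k\Big(-\log(1-i\alpha_k\theta)-i\alpha_k\theta+\frac{\alpha_k^2\theta^2}2\Big).$$
Taylor's formula gives $|D|\le\rho_y|\theta|^3/3$ and $|D+i\rho_y\theta^3/3|\le\alpha_1\rho_y\theta^4/4$. Since $v\mapsto v^{-1}\log(1+v\theta^2)$ is nonincreasing, both $e^{-\theta^2/2}$ and $|\varphi(\theta)|=\prod(1+\alpha_k^2\theta^2)^{-1/2}$ are at most $(1+\theta^2/16)^{-8}$. Using $|e^D-1-D|\le\frac12|D|^2\max(1,|e^D|)$ and $\rho_y\le\alpha_1$, we obtain
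$$\big|\varphi(\theta)-e^{-\theta^2/2}(1-i\rho_y\theta^3/3)\big|\le\alpha_1\rho_y(\theta^4+\theta^6)(1+\theta^2/16)^{-8}.$$
By Fourier inversion, uniformly in $s$,
$$\PP(W_y\le s)=\Phi(s)+\frac{\rho_y}3(1-s^2)\Phi'(s)+O(\alpha_1\rho_y).$$
The maximum of $|1-s^2|\Phi'(s)$ is $1/\sqrt{2\pi}$. This proves (b) and \eqref{BE}.

\medskip\noindent\emph{Proof of (c)$\Rightarrow$(a).}
The family $(W_y)$ is bounded in $L^4$, so each of its limit laws has mean $0$ and variance $1$. By the convergence of types theorem, each is the standardization of the limit in (c). Hence $W_y$ converges in law, and $\rho_y=\EE(W_y^3)/2$ has a limit $\rho$. We must show that $\rho=0$.

There is a sequence $v_n\downarrow0$ such that $g_{v_n}/\sigma_{v_n}\to0$. Otherwise $\partial_y\sigma_y=g_y/\sigma_y\ge c>0$ near $0$, so $\sigma_y\ge cy$ and $g_y\ge c^2y$, contrary to Lemma \ref{hardy}(iii).

Fix $\eta\in(0,1)$ and let $s_n=\sigma_{v_n}$. For large $n$, define $v_n'>v_n$ by $\sigma^2_{v_n'}=(1+\eta^2)s_n^2$. Then $v_n'\to0$, and
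\begin{equation}\label{k1}
\kappa_{v_n'}-\kappa_{v_n}=\big(2\rho((1+\eta^2)^{3/2}-1)+o(1)\big)s_n^3\ge(3\rho\eta^2+o(1))s_n^3 .
\end{equation}
We now bound this increment from above. By \eqref{lip} and Lemma \ref{cum}, $g_y^2-\sigma_y^2$ is nonincreasing. So $g_u\le g_{v_n}+\eta s_n$ for $u\in[v_n,v_n']$. For such $u$, we split the integral defining $Kg(u)$ at $v_n$. Using Lemma \ref{hardy}(ii) and the bounds $G_{v_n}\le s_n$ and $G_u\le2s_n$, we get
\begin{align*}
Kg(u)&\le G_{v_n}\,g_{v_n}\frac{N(v_n)}{N(u)}+(g_{v_n}+\eta s_n)g_u\\
&\le s_n\,g_{v_n}\,e^{1-(u-v_n)/(2s_n)}+(g_{v_n}+\eta s_n)g_u .
\end{align*}
Since $\int_{v_n}^{v_n'}g_u\,du=\eta^2s_n^2/2$, Lemma \ref{cum} gives
$$\kappa_{v_n'}-\kappa_{v_n}\le24e\,s_n^2\,g_{v_n}+6\eta^2s_n^2(g_{v_n}+\eta s_n)=(6\eta^3+o(1))s_n^3 .$$
Comparison with \eqref{k1} shows that $\rho\le2\eta$. Hence $\rho=0$.

The implication (b)$\Rightarrow$(c) is trivial, so the theorem is proved. \qed

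\section{Proof of Theorem \ref{POS}}

Replacing $f$ by $-f$ if necessary, we may assume that $F$ is increasing.

\medskip\noindent\emph{Step 1: under $(\mathbf C)$, \eqref{gaussf} is equivalent to \eqref{affine}.}
We have $\partial_y\sigma_y=g_y/\sigma_y\to0$. Hence $\sigma_t=o(t)$, and $\sigma_{t+s\sigma_t}/\sigma_t\to1$ locally uniformly in $s$. Theorem \ref{CLT} then gives $S_{t+s\sigma_t}(t)\to\Phi(s)$. For $s<s'$, Lemma \ref{hardy}(ii) gives $N(t+s\sigma_t)/N(t+s'\sigma_t)\to0$. Using \eqref{sand} and letting $s'\downarrow s$, we find $H_t(t+s\sigma_t)\to\Phi(s)$. In other words,
$$Z_t:=(Y_t-t)/\sigma_t\longrightarrow\mathsf Z\quad\text{in law}.$$
The variable in \eqref{gaussf} is $F_t(Z_t)$, where $F_t(s)=(F(t+s\sigma_t)-b(t))/c(t)$ is increasing in $s$. It converges in law to $\mathsf Z$ if and only if $F_t(s)\to s$ for every $s$. This property implies \eqref{affine}. Conversely, it follows from \eqref{affine} when $b$ and $c$ are chosen as in the statement.

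\medskip
It remains to prove that \eqref{gaussf} implies $(\mathbf C)$. We assume \eqref{gaussf} from now on. Since $\Phi$ is continuous,
\begin{equation}\label{polya}
\sup_{0<u<\m(0)}\Big|H_t(u)-\Phi\Big(\frac{F(u)-b(t)}{c(t)}\Big)\Big|\to0\qquad\text{as }t\downarrow0 .
\end{equation}

\noindent\emph{Step 2: the Gaussian profile moves by translation.}
All limits below are as $y\downarrow0$. For $\beta\in\RR$, choose $t_\beta=t_\beta(y)$ such that $H_{t_\beta}(y)=\Phi(\beta)$. Then $t_\beta$ decreases in $\beta$. It tends to $0$, because $H_t(y)\to0$ for each fixed $t>0$. By \eqref{polya}, $(F(y)-b(t_\beta))/c(t_\beta)\to\beta$. For $s\in\RR$, define $y_s$ by
$$F(y_s)=F(y)+s\,c(t_0).$$
For small $y$ this has a solution in $(0,\m(0))$, since by \eqref{gaussf} the law of $F(Y_{t_0})$ charges both sides of that value. We claim that
\begin{equation}\label{trans}
H_{t_\beta}(y_s)\to\Phi(\beta+s)\qquad\text{for all }\beta,s\in\RR .
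\end{equation}
For $\beta=0$ this follows from \eqref{polya}. For $\beta\ne0$, let $k\in[0,\infty]$ be a subsequential limit of $c(t_0)/c(t_\beta)$. Along that subsequence, $H_{t_\beta}(y_s)\to\Phi(\beta+ks)$ for $s\ne0$. If $\beta>0$, then $H_{t_\beta}\ge H_{t_0}$, so $\beta+ks\ge s$ for every $s\neq0$. If $\beta<0$, the reverse inequality holds for every $s\ne0$. In both cases $k=1$, which proves \eqref{trans}.

\medskip\noindent\emph{Step 3: returns are negligible.}
Let $s<s'$. By \eqref{mlr} and \eqref{trans},
$$\limsup\frac{N(y_s)}{N(y_{s'})}\le\frac{\Phi(\beta+s)}{\Phi(\beta+s')}$$
for every $\beta$. The right side tends to $0$ as $\beta\to-\infty$, so
\begin{equation}\label{noback}
N(y_s)/N(y_{s'})\to0 .
\end{equation}
Now \eqref{sand} gives $H_{t_\beta}(y_{s-\eta})-o(1)\le S_{y_s}(t_\beta)\le H_{t_\beta}(y_s)$ for every $\eta>0$. Hence
\begin{equation}\label{Strans}
S_{y_s}(t_\beta)\to\Phi(\beta+s)\qquad\text{for all }\beta,s\in\RR .
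\end{equation}

\noindent\emph{Step 4: conclusion.}
Fix $\eps\in(0,1/4)$ and let $u=y_{-\eps}<y$. We apply \eqref{Strans} with $s=0$ and $s=-\eps$, on a fine finite grid of values of $\beta$. As $S_y$ and $S_u$ are monotone and $\Phi'<1/2$, we get
$$0\le S_y(t)-S_u(t)\le\eps\qquad\text{for all }t\in\RR,$$
when $y$ is small. The variables $\tau_u$ and $\tau_y$ have means $u$ and $y$, and variances at most $\sigma_y^2$. Chebyshev's inequality at $t=(u+y)/2$ shows that $y-u\le4\sigma_y$. Next, we bound $S_y-S_u$ by $\eps$ on $[u-\sigma_y/\sqrt\eps,\,y+\sigma_y/\sqrt\eps]$, and by Chebyshev's inequality outside this interval. This gives
$$y-u=\int_\RR(S_y-S_u)\,dt\le\eps\Big(4\sigma_y+\frac{2\sigma_y}{\sqrt\eps}\Big)+2\sqrt\eps\,\sigma_y\le8\sqrt\eps\,\sigma_y .$$
Finally, by \eqref{noback} and $g_u\le\sigma_y$,
$$g_y=\frac{\int_u^yN+I(u)}{N(y)}\le y-u+g_u\frac{N(u)}{N(y)}\le(8\sqrt\eps+o(1))\,\sigma_y .$$
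Letting $\eps\downarrow0$ proves $(\mathbf C)$. \qed

\section{Proofs of Corollary \ref{COR} and Proposition \ref{EX}}

\begin{proof}[Proof of Corollary \ref{COR}]
Under $\HH_2$, l'H\^opital's rule gives $\bmu\sim e^{-\gamma}/q$. Thus $h\sim1/q$ and $\m\sim M$, as in \cite[Appendix A]{BCMMS}. Since $\bmu'/\bmu=-2/h$, we have, for $p\ge0$,
$$(\bmu q^{-p-2})'=-\bmu q^{-p-2}\big(2/h+(p+2)q'/q\big)\sim-2\bmu hq^{-p}.$$
Hence $\bmu(z)^{-1}\int_z^\infty\bmu hq^{-p}\sim q(z)^{-p-2}/2$. Taking $p=0$ and $p=2$, and using Lemma \ref{cum}, we obtain in the variable $z$
$$g\sim\frac1{2q^2},\qquad Kg\sim\frac1{4q^4},\qquad\sigma^2\sim\int_z^\infty q^{-3},\qquad\kappa\sim3\int_z^\infty q^{-5}.$$
So $(\mathbf S)$ is equivalent to \eqref{new}, which proves (i). By l'H\^opital's rule, $q^{-4}(z)/\int_z^\infty q^{-3}\to0$. Thus $(\mathbf C)$ holds, and (ii) follows from Theorems \ref{CLT} and \ref{POS}.

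Under the hypothesis of (iii),
$$\partial_y\log q(\m^{-1}(y))=-\frac{q'}{qh}(\m^{-1}(y))=o(1/\sigma_y).$$
Recall that $\sigma_{t+s\sigma_t}\sim\sigma_t$. It follows that $q(\m^{-1}(t+s\sigma_t))\sim q(\m^{-1}(t))$, locally uniformly in $s$. Since $(\m^{-1})'=-1/h\circ\m^{-1}\sim-q\circ\m^{-1}$,
$$\m^{-1}(t+s\sigma_t)-\m^{-1}(t)=(-s+o(1))\,\sigma_t\,q(\m^{-1}(t)).$$
Theorem \ref{POS} with $f(x)=x$ gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{EX}]
For $n\ge1$ let $\eta_n=e^{-2^n}$, so that $\eta_{n+1}=\eta_n^2$, and let $\ell_n=\eta_n/\delta_n\le1/3$. Set $1/q=\eta_1$ on $[0,1]$ and $1/q=\eta_n$ on the plateau $[n,n+1-\ell_n]$. On the remaining transition intervals, set
$$1/q(n+1-s\ell_n)=\eta_{n+1}+(\eta_n-\eta_{n+1})(3s^2-2s^3),\qquad0\le s\le1 .$$
The drift is $\mathcal C^1$, positive and nondecreasing. Hence $h\le1/q$, and $\HH_1$ holds. On $[n,n+1]$ we have $|q'/q^2|\le2\delta_n$, so $\HH_2$ holds if $\delta_n\to0$.

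Below, $c$, $C$ and the constants implicit in $\asymp$ are positive and do not depend on $n$. At the point $n+1-s\ell_n$,
\begin{equation}\label{exest}
1/q\asymp\eta_n(\eta_n+s^2),\qquad M\asymp\eta_n^2(1+s^3/\delta_n).
\end{equation}

(i) Let $z=n+1-\ell_n-2\eta_n$. For $x\in[z,z+\eta_n]$ we have
$$h(x)\ge2\int_0^{\eta_n}e^{-2v/\eta_n}dv\ge\eta_n/2 .$$
As $\bmu'/\bmu=-2/h$, this gives $\bmu(x)\ge e^{-4}\bmu(z)$. So $g(z)\ge c\eta_n^2$, while $\m(z)\le M(z)\le C\eta_n^2$. Thus $(\mathbf W)$ fails.

(ii) On the part $1/2\le s\le1$ of the $n$th transition interval, \eqref{exest} gives $q^2M\asymp1/\delta_n$ and $\int dx/(qM)\asymp1$. So the integral in \eqref{old} is at least $c\sum\delta_n=\infty$. Likewise, the integral in \eqref{new} is at least $c\sum e^{-C\eps/\delta_n}$.

For an upper bound, note that on the whole of $[n,n+1]$
$$q^2M\ge c/\delta_n\qquad\text{and}\qquad\int_n^{n+1}q^{-3}M^{-2}\,dx\le C\delta_n .$$
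On the plateau, both bounds follow from $M\ge c\eta_n^2/\delta_n$ and $M'=-\eta_n$. On the transition interval they follow from \eqref{exest}; for the integral one uses
$$\frac1{\delta_n}\int_0^1\frac{(\eta_n+s^2)^3}{(1+s^3/\delta_n)^2}\,ds\le \frac C{\delta_n}(\eta_n^3+\delta_n^2)\le C\delta_n .$$
The integrand of \eqref{new} is $q^2Me^{-\eps q^2M}\cdot q^{-3}M^{-2}$. Its integral over $[n,n+1]$ is therefore at most $C_\eps e^{-c\eps/\delta_n}$. Corollary \ref{COR}(i) now gives (ii).

(iii) Let $t=\m(n+1)$. Then $\sigma_t\sim\eta_{n+1}^{3/2}=\eta_n^3$. Since $h\sim1/q=\eta_n^2$ on the next plateau,
$$\m^{-1}(t-\sigma_t)-(n+1)\sim\eta_n .$$
On the other side, for any fixed $r>0$ and large $n$, \eqref{exest} gives
$$\m(n+1-r\eta_n)-t\ge c\,r^3\delta_n^2\eta_n^2>\sigma_t .$$
So $(n+1)-\m^{-1}(t+\sigma_t)=o(\eta_n)$. Condition \eqref{affine} therefore fails for $f(x)=x$ and $s=-1$, and Theorem \ref{POS} gives (iii).
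\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMMS} V. Bansaye, P. Collet, S. Mart\'inez, S. M\'el\'eard, J. San Mart\'in. Diffusions from infinity. \emph{Trans. Amer. Math. Soc.} 372 (2019), 5781--5823. arXiv:1711.08603.

\bibitem{BMR} V. Bansaye, S. M\'el\'eard, M. Richard. Speed of coming down from infinity for birth-and-death processes. \emph{Adv. Appl. Probab.} 48 (2016). arXiv:1504.08160.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CM} L.-J. Cheng, Y.-H. Mao. Eigentime identity for one-dimensional diffusion processes. \emph{J. Appl. Probab.} 52 (2015), 224--237.

\bibitem{DSC} P. Diaconis, L. Saloff-Coste. Separation cut-offs for birth and death chains. \emph{Ann. Appl. Probab.} 16 (2006), 2098--2122.

\bibitem{FL} J. A. Fill, V. Lyzinski. Strong stationary duality for diffusion processes. \emph{J. Theoret. Probab.} 29 (2016). arXiv:1402.5706.

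\bibitem{IM} K. It\^o, H. P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{Kent} J. T. Kent. Eigenvalue expansions for diffusion hitting times. \emph{Z. Wahrsch. Verw. Gebiete} 52 (1980), 309--319.

\bibitem{Muck} B. Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972), 31--38.

\bibitem{Pro} Yu. V. Prokhorov. Some remarks on the strong law of large numbers. \emph{Theory Probab. Appl.} 4 (1959), 204--208.

\bibitem{SF} S. Sagitov, T. France. Limit theorems for pure death processes coming down from infinity. \emph{J. Appl. Probab.} 54 (2017). arXiv:1607.08794.

\end{thebibliography}
\end{document}
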